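\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline{u}}
\newcommand{\ol}{\overline{u}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Generic well-posedness and approximation of the Neumann problem for scalar balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

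\begin{abstract}
\noindent We study scalar balance laws on a bounded domain, in any space dimension, with zero normal derivative at the boundary. No convexity or nondegeneracy of the flux is assumed. Every continuous datum $u_o$ has a minimal and a maximal solution, and for $u_o+c$ the two coincide except for countably many constants $c$. When they coincide, the vanishing viscosity approximations converge, also after shocks have reached the boundary. For Lipschitz $u_o$ and almost every $c$, the $L^1$ error is $O(\eps^{1/4})$. For conservation laws on a box, monotone schemes with zero-order extrapolation converge to the same limit. Exceptional data do exist: for the Burgers equation we find a smooth datum with two solutions, and a continuous datum for which the inviscid limit does not exist.

\medskip
\noindent\textit{2020 Mathematics Subject Classification: 35L04, 35L65, 35B25, 65M12}
\end{abstract}

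\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain with exterior normal $\nu$, and let $Q=\,]0,T[\,\times\Omega$. We deal with the Neumann problem for a scalar balance law,
\begin{equation}\label{eq:N}
\left\{\begin{array}{ll}
\partial_t u+\dv f(t,x,u)=g(t,x,u), & (t,x)\in Q,\\
u(0,x)=u_o(x), & x\in\Omega,\\
\nu\cdot\nabla u=0, & (t,x)\in\,]0,T[\,\times\partial\Omega,
\end{array}\right.
\end{equation}
and with its viscous approximation
\begin{equation}\label{eq:V}
\partial_t u^\eps+\dv f(t,x,u^\eps)=g(t,x,u^\eps)+\eps\Delta u^\eps,\qquad
u^\eps(0)=u_o,\qquad \nu\cdot\nabla u^\eps=0 \text{ on }\partial\Omega .
\end{equation}
The discrete form of this boundary condition is \emph{zero-order extrapolation}: each ghost cell copies the adjacent boundary cell. It is the usual way to close a finite volume scheme at an artificial boundary~\cite[Chapter~7]{LeVeque}. Our purpose is to decide whether these approximations converge in the presence of shocks and of inflow, and to identify their limit.

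For Dirichlet data, these questions have been understood since the work of Bardos, le~Roux and N\'ed\'elec~\cite{BLN}; see~\cite{Otto,Vovelle,Martin} for bounded data and for finite volume schemes. The zero-flux condition, which is also sometimes named after Neumann, is treated in~\cite{BFK,KT}, and general dissipative relations between trace and normal flux in~\cite{AS}. All these theories rest on stability in $L^1$, and \eqref{eq:N} has no such stability. For $\partial_tu+\partial_xu=0$ on $]0,1[$, the solution equals $u_o(0)$ in the whole region $x<t$.

Much less is known about~\eqref{eq:N}. The closest result is due to Mi\v sur, Mitrovi\'c and Novak~\cite{MMN}. They regularise a mixed Dirichlet--Neumann problem and show by compensated compactness that, under suitable assumptions, a limit solves the equation in the interior of the domain. Extrapolation has been analysed for linear transport, both at outflow boundaries~\cite{CL} and for centred schemes, where it produces spurious limits~\cite{ILR}. Open boundary conditions for the Euler equations are compared numerically in~\cite{Colas}. The Neumann theory for Hamilton--Jacobi equations~\cite{Lions,Barles,Goffi} concerns continuous solutions and does not apply once shocks form. To our knowledge, the characterisation of the limit, its uniqueness and the convergence of the whole family of approximations have remained open for general fluxes, even when $d=1$.

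We settle these questions for continuous initial data. We define solutions to~\eqref{eq:N} by comparison with entropy sub- and supersolutions that are monotone in the normal direction near $\partial\Omega$. For generic data the solution is unique and is the limit of~\eqref{eq:V}. An example shows that the word ``generic'' cannot be removed.

The proof has two parts. First, we compare such sub- and supersolutions. As in the stability proofs for the Dirichlet problem in~\cite{CR,Rossi}, we double the variables in the interior, following Kru\v zkov~\cite{Kruzkov}, and estimate the boundary flux separately. Here the normal monotonicity bounds that flux by an interior integral. Second, we show that suitable sup-convolutions of the approximate solutions are subsolutions of this kind. They have bounded variation, so no compactness of the approximations themselves is needed. Several tools come from the theory of viscosity solutions: penalisations adapted to the boundary~\cite{Lions,Barles}, suprema over balls of variable radius~\cite{Caffarelli}, and the argument showing that only countably many level sets can fatten, see~\cite{BSS}. Comparison methods for solutions with shocks, and ordered families of entropy solutions, appear for the Cauchy problem in~\cite{Giga,Brenier}.

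\smallskip
Section~\ref{sec:main} gives the assumptions, the definition of solution and the statements. In Section~\ref{sec:bar} we compare barriers and construct them from the viscous and the discrete approximations. The main results are proved in Section~\ref{sec:proofs}.

\section{Main Results}\label{sec:main}

We write $s^\pm=\max\{\pm s,0\}$, $\sgn^+(s)=\mathbf 1_{s>0}$ and $\sgn^-(s)=-\mathbf 1_{s<0}$. The symbol $\Div$ denotes the divergence in $x$ with the other arguments frozen, and
\[
a=\partial_uf,\qquad b=g-\Div f .
\]
For smooth functions the equation thus reads $\partial_tu+a\cdot\nabla u=b$. The following assumptions are in force throughout.
\begin{itemize}
\item[$\mathbf{(\Omega)}$] $\Omega$ is a bounded domain of class $C^\infty$, or a box $\prod_{i=1}^d\,]0,\ell_i[$.
\item[\textbf{(f)}] $f\in C^2([0,T]\times\R^d\times\R;\R^d)$.
\item[\textbf{(g)}] $g\in C^1([0,T]\times\R^d\times\R;\R)$, and $|b|\le B(1+|u|)$ on $[0,T]\times\Ob\times\R$ for some $B\ge0$.
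\item[\textbf{(D)}] $u_o\in C^0(\Ob)$.
\end{itemize}
We describe the domain as $\Omega=\{x:\rho_i(x)>0\text{ for all }i\}$, with finitely many $\rho_i\in C^\infty(\R^d)$ such that $|\nabla\rho_i|\le1$ and $D^2\rho_i$ is bounded. For a box these are the functions $x_j$ and $\ell_j-x_j$. For a smooth domain there is one function, equal to the signed distance near $\partial\Omega$. Set
\[
\nu_i=-\nabla\rho_i,\qquad \Gamma_i=\partial\Omega\cap\{\rho_i=0\},\qquad
\Omega_i^s=\Omega\cap\{\rho_i<s\},\qquad \chi=\min_i\rho_i .
\]
Fix $s_o\in\,]0,1]$ so small that $\rho_i$ is the distance from $\Gamma_i$ in $\Omega_i^{s_o}$, and that
\begin{equation}\label{eq:orth}
\nu_i\cdot\nu_j=0\quad\text{on }\Omega_i^{s_o}\cap\Omega_j^{s_o}\quad\text{for }i\ne j .
\end{equation}

\begin{definition}\label{def:ent}
A function $u\in L^\infty(Q)$ is an \emph{entropy subsolution} (sign $+$), or \emph{supersolution} (sign $-$), with datum $u_o$ if, for all $k\in\R$ and all nonnegative $\varphi\in C^1_c([0,T[\,\times\Omega)$,
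\begin{multline}\label{eq:ent}
\iint_Q\Big\{(u-k)^\pm\partial_t\varphi+\sgn^\pm(u-k)\,[f(t,x,u)-f(t,x,k)]\cdot\nabla\varphi\\
+\sgn^\pm(u-k)\,[g(t,x,u)-\Div f(t,x,k)]\,\varphi\Big\}\,dx\,dt+\int_\Omega(u_o-k)^\pm\varphi(0,x)\,dx\ge0 .
\end{multline}
It is an \emph{entropy solution} if it is both.
\end{definition}

These inequalities contain no boundary condition. They pass to bounded a.e.\ limits, when the data converge uniformly. Indeed, one first takes the levels $k$ for which $\{u=k\}$ is negligible, and then approximates the others from above (sign $+$) or from below (sign $-$).

\begin{definition}\label{def:sol}
A \emph{lower barrier} for $u_o$ is an entropy subsolution $v$ with datum $u_o-c$, for some $c>0$, such that for some $s>0$ and every $i$
\[
\nu_i\cdot\nabla v\le0\quad\text{in }\mathcal D'(]0,T[\,\times\Omega_i^s).
\]
An \emph{upper barrier} is an entropy supersolution $w$ with datum $u_o+c$, for some $c>0$, that satisfies the opposite inequalities.

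A \emph{solution} to~\eqref{eq:N} is an entropy solution $u$ with datum $u_o$ such that $v\le u\le w$ for every lower barrier $v$ and every upper barrier $w$.
\end{definition}

Let $\ul[u_o]$ be the supremum of the lower barriers and $\ol[u_o]$ the infimum of the upper barriers, with respect to the a.e.\ order. We call $u_o$ \emph{regular} if $\ul[u_o]=\ol[u_o]$.

\begin{theorem}\label{thm:wp}
Under the above assumptions:
\begin{enumerate}
\item $\ul[u_o]$ and $\ol[u_o]$ are the minimal and the maximal solution to~\eqref{eq:N}.
\item If $u_o<v_o$ on $\Ob$, then $\ol[u_o]\le\ul[v_o]$.
\item For every $u_o$, the datum $u_o+c$ is regular for all $c\in\R$ outside a countable set. The regular data form a dense $G_\delta$ subset of $C^0(\Ob)$.
\item If $u_o$ is regular and $u_o^j\to u_o$ uniformly, then any solutions with data $u_o^j$ converge in $L^1(Q)$ to the solution with datum $u_o$.
\end{enumerate}
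\end{theorem}

Denote by $u^\eps[u_o]$ the solution to~\eqref{eq:V}.

\begin{theorem}\label{thm:vv}
For every $u_o\in C^0(\Ob)$,
\begin{equation}\label{eq:conv}
\lim_{\eps\to0}\Big(\norm{(u^\eps[u_o]-\ol[u_o])^+}_{L^1(Q)}+\norm{(\ul[u_o]-u^\eps[u_o])^+}_{L^1(Q)}\Big)=0 .
\end{equation}
In particular, if $u_o$ is regular, $u^\eps[u_o]$ converges in $L^1(Q)$ to the unique solution to~\eqref{eq:N}. If $u_o$ is Lipschitz, the error $e_\eps(c)=\norm{u^\eps[u_o+c]-\ul[u_o+c]}_{L^1(Q)}$ satisfies, as $\eps\to0$,
\begin{equation}\label{eq:rate}
\int_{-1}^1e_\eps(c)\,dc=O(\eps^{1/4}),\qquad e_\eps(c)=O(\eps^{1/4})\quad\text{for a.e. }c\in\R .
\end{equation}
\end{theorem}

For the numerical schemes, let $\Omega$ be a box, $f=f(u)$ and $g=0$, and let $I$ be a compact interval containing the range of $u_o$. Set $h=1/N$ and $\Delta t=\lambda h$, with $\lambda>0$ fixed. Divide $\Omega$ into cells of sides $\ell_ih$, indexed by $\mathcal J=\{1,\dots,N\}^d$. Let the numerical fluxes $F_i\colon I^2\to\R$ be Lipschitz, nondecreasing in the first argument and nonincreasing in the second, with $F_i(k,k)=f_i(k)$. We impose the CFL condition $\lambda\sum_i(\mathrm{Lip}_1F_i+\mathrm{Lip}_2F_i)/\ell_i\le1$. For $U\colon\mathbb Z^d\to I$ define
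\[
H(U)_j=U_j-\lambda\sum_{i=1}^d\frac{F_i(U_j,U_{j+e_i})-F_i(U_{j-e_i},U_j)}{\ell_i}.
\]
If $P\colon\mathbb Z^d\to\mathcal J$ is the nearest point projection, the scheme with zero-order extrapolation is
\begin{equation}\label{eq:scheme}
u^{n+1}_j=H(u^n\circ P)_j,\qquad j\in\mathcal J,
\end{equation}
where $u^0$ consists of the cell averages of $u_o$. Call $u_h[u_o]$ the associated piecewise constant function. The Godunov, Lax--Friedrichs and Engquist--Osher fluxes are all admissible.

\begin{theorem}\label{thm:num}
In this setting, \eqref{eq:conv} holds with $u_h[u_o]$ in place of $u^\eps[u_o]$, as $h\to0$. Hence, for regular data, all the schemes~\eqref{eq:scheme} converge in $L^1(Q)$ to the vanishing viscosity limit.
\end{theorem}

For smooth solutions, Definition~\ref{def:sol} imposes the Neumann condition on the inflow part of the boundary only.

\begin{proposition}\label{prop:class}
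Let $u\in C^1(\overline Q)$ solve the equation in~\eqref{eq:N}. Assume that, at each point of each $[0,T]\times\Gamma_i$, either $\nu_i\cdot\nabla u=0$ or $a(t,x,u)\cdot\nu_i\ge0$. Then $u_o=u(0,\cdot)$ is regular and $u$ is the solution to~\eqref{eq:N}.
\end{proposition}

The last Theorem shows that some data must be excluded.

\begin{theorem}\label{thm:ex}
Let $d=1$, $f(u)=u^2/2$ and $g=0$. There exist $T$, $\Omega=\,]0,\ell[$ and $\tilde u\in C^\infty(\Ob)$, constant near both endpoints, with the following properties.
\begin{enumerate}
\item Problem~\eqref{eq:N} with datum $\tilde u$ has more than one solution.
\item Every $C^0$ neighbourhood of $\tilde u$ contains a datum $u_o$ such that $u^\eps[u_o]$ has no limit in $\mathcal D'(Q)$ as $\eps\to0$.
\end{enumerate}
The second statement also holds for any given scheme~\eqref{eq:scheme}, provided that the interior of $I$ contains the range of $\tilde u$.
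\end{theorem}

\begin{remark}
In this example a shock touches the inflow boundary and turns back. If it leaves $\Omega$, however briefly, the inflow value is lost for ever. We do not claim that the exponent $1/4$ in~\eqref{eq:rate} is optimal, and we prove no rate for the schemes.
\end{remark}

\section{Comparison and construction of barriers}\label{sec:bar}

The change of unknown $u\mapsto-u$ preserves our assumptions and exchanges lower and upper barriers. Each statement below therefore has a symmetric version, which we use freely.

\subsection{Comparison}

The first Lemma replaces the boundary condition in the usual $L^1$ estimate.

\begin{lemma}\label{lem:weight}
Let $s\in\,]0,s_o]$ and $Z\in L^\infty(\Omega)$, with $\nu_i\cdot\nabla Z\le0$ in $\mathcal D'(\Omega_i^s)$ for all $i$. Then, with $C$ depending only on $\Omega$,
\[
\int_\Omega Z^+\,dx\le\frac Cs\int_\Omega\chi\,Z^+\,dx .
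\]
\end{lemma}

\begin{proof}
The hypothesis says that $Z$ is nonincreasing along the normal segments oriented towards $\Gamma_i$. Hence it also holds for $Z^+$. Test the $i$-th inequality for $Z^+$ with $\chi\,(1-\rho_i/s)^+$, which is Lipschitz and vanishes on $\partial\Omega_i^s$, and sum over $i$. With $V=\sum_i(1-\rho_i/s)^+\nu_i$ we obtain
\[
\int_\Omega Z^+\,(-V\cdot\nabla\chi)\,dx\le\int_\Omega Z^+\chi\,\dv V\,dx\le\frac Cs\int_\Omega\chi Z^+\,dx .
\]
By~\eqref{eq:orth}, $-V\cdot\nabla\chi=(1-\chi/s)^+\ge1-\chi/s$ a.e., and the claim follows.
\end{proof}

\begin{proposition}\label{prop:comp}
If $v$ is a lower barrier and $w$ is an upper barrier for $u_o$, then $v\le w$.
\end{proposition}

\begin{proof}
Set $\mathcal F(t,x,\alpha,\beta)=\sgn^+(\alpha-\beta)\,[f(t,x,\alpha)-f(t,x,\beta)]$. Both $\mathcal F$ and its first derivatives in $(t,x)$ are continuous, and locally Lipschitz in $(\alpha,\beta)$. Let $0\le\varphi\in C^1_c(Q)$, and let $Y_n$ be standard mollifiers on $\R^{1+d}$. Use the test function $\varphi(t,x)Y_n(t-\tau,x-y)$ in~\eqref{eq:ent}, for $v(t,x)$ with $k=w(\tau,y)$ and for $w(\tau,y)$ with $k=v(t,x)$. Integrate in the remaining variables and add. Omitting the arguments $(v,w)$ of $\mathcal F$, we get
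\begin{multline*}
0\le\iint_Q\iint_Q\Big\{\big[(v-w)^+\partial_t\varphi+\mathcal F(t,x)\cdot\nabla\varphi\big]Y_n
+\big[\mathcal F(t,x)-\mathcal F(\tau,y)\big]\cdot\nabla Y_n\,\varphi\\
+\big[\Div\mathcal F(t,x)+\Div\mathcal F(\tau,y)+\sgn^+(v-w)\big(b(t,x,v)-b(\tau,y,w)\big)\big]\varphi Y_n\Big\}.
\end{multline*}
As in~\cite{Kruzkov}, a first order expansion in $(t-\tau,x-y)$ shows that the term with $\nabla Y_n$ tends to $-\iint_Q\varphi\Div\mathcal F$. Both $|\mathcal F|$ and $|\Div\mathcal F|$ are at most $C(v-w)^+$, and $b$ is locally Lipschitz. Therefore
\[
\partial_t(v-w)^++\dv\mathcal F(t,x,v,w)\le C(v-w)^+\quad\text{in }\mathcal D'(Q).
\]
Test this inequality with $\chi$, which vanishes on $\partial\Omega$, and apply Lemma~\ref{lem:weight} to $v-w$:
\begin{equation}\label{eq:gron}
\frac d{dt}\int_\Omega\chi\,(v-w)^+dx\le C\int_\Omega(v-w)^+dx\le\frac Cs\int_\Omega\chi\,(v-w)^+dx .
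\end{equation}

Let $u_o-c$ be the datum of $v$. Take $0\le\varphi\in C_c^1(\Omega)$ such that $u_o$ oscillates by less than $c$ on its support, and let $k$ be the minimum of $u_o$ there. By~\eqref{eq:ent}, $\int(v(t)-k)^+\varphi\,dx$ has essential limit $0$ as $t\to0$. A partition of unity gives $(v(t)-u_o)^+\to0$ in $L^1(\Omega)$ in the same sense, and likewise $(u_o-w(t))^+\to0$. Gronwall's lemma applied to~\eqref{eq:gron} concludes the proof.
\end{proof}

The functions $\pm\big((2+\norm{u_o}_\infty)e^{Bt}-1\big)$ are barriers by~\textbf{(g)}. Hence $\ul[u_o]$ and $\ol[u_o]$ are well defined and bounded, and $\ul[u_o]\le\ol[u_o]$. Both are nondecreasing in $u_o$. Every barrier for $u_o$ is also a barrier for all data close enough to $u_o$, so that
\begin{equation}\label{eq:mono}
\ul[u_o-c]\uparrow\ul[u_o]\quad\text{and}\quad\ol[u_o+c]\downarrow\ol[u_o]\qquad\text{in }L^1(Q)\text{ as }c\downarrow0 .
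\end{equation}

\subsection{Gradient bound for the viscous problem}

We use the following classical facts, see~\cite[Chapters~3, 5 and~7]{Lunardi}. Problem~\eqref{eq:V} has a unique solution, continuous on $\overline Q$ and classical for $t>0$. It is nondecreasing in the datum and bounded by $(1+\norm{u_o}_\infty)e^{BT}$. It belongs to $C^{1,2}(\overline Q)$ if the datum is smooth and has zero normal derivative. The Neumann heat semigroup $e^{s\Delta}$ is a strongly continuous contraction semigroup on $C^0(\Ob)$, and for $s\in\,]0,1]$
\begin{equation}\label{eq:heat}
\norm{\nabla e^{s\Delta}\varphi}_\infty\le Cs^{-1/2}\norm\varphi_\infty,\qquad
\norm{e^{s\Delta}\varphi-\varphi}_\infty\le Cs^{1/2}\norm\varphi_{W^{1,\infty}} .
\end{equation}
On a box these facts follow from the periodic theory, since even reflection preserves H\"older continuity.

For $\eps\in\,]0,1]$, let $z$ solve~\eqref{eq:V} with the smooth datum $e^{\eps^2\Delta}u_o+\|e^{\eps^2\Delta}u_o-u_o\|_\infty$. Then $z\ge u^\eps[u_o]$ and $|z|\le R:=(1+3\norm{u_o}_\infty)e^{BT}$. Until further notice, constants depend only on $\Omega,T,f,g$ and an upper bound for $\norm{u_o}_\infty$.

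\begin{lemma}\label{lem:grad}
There is a constant $G$ such that $\eps\norm{\nabla z}_{L^\infty(Q)}\le G$.
\end{lemma}

\begin{proof}
Let $\vartheta\in\,]0,1]$ and write Duhamel's formula on the interval $[(t-\vartheta\eps)^+,t]$. Its linear part has the form $e^{\vartheta\eps^2\Delta}\varphi$ with $|\varphi|\le R$. By~\eqref{eq:heat},
\[
\norm{\nabla z(t)}_\infty\le\frac{CR}{\sqrt\vartheta\,\eps}+C\int_0^{\vartheta\eps}\frac{\norm{b-a\cdot\nabla z}_{L^\infty(Q)}}{\sqrt{\eps s}}\,ds
\le\frac{CR}{\sqrt\vartheta\,\eps}+C\sqrt\vartheta\,\big(1+\norm{\nabla z}_{L^\infty(Q)}\big).
\]
Choose $\vartheta$ so that $C\sqrt\vartheta\le1/2$.
\end{proof}

\subsection{Sup-convolution of the viscous solutions}

Introduce the modulus
\[
\omega(\delta)=\delta+\sup_{|x-y|\le2\delta}|u_o(x)-u_o(y)|+2\sup_{0<\eps\le\delta}\|e^{\eps^2\Delta}u_o-u_o\|_\infty .
\]
It tends to $0$ with $\delta$, is unchanged when a constant is added to $u_o$, and is $O(\delta)$ if $u_o$ is Lipschitz.

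\begin{proposition}\label{prop:M}
There are positive constants $\delta_o,\Lambda,C$ with the following property. For $0<\eps\le\delta\le\delta_o$ there is a function $M=M^\eps_\delta$ on $\overline Q$, Lipschitz in $(\delta,t,x)$ for fixed $\eps$, such that:
\begin{itemize}
\item[(i)] $u^\eps[u_o]\le M\le C$ and $M(0,\cdot)\le u_o+\omega(\delta)$;
\item[(ii)] $\partial_tM+\dv f(t,x,M)\le g(t,x,M)+\eps\Delta M$ in $\mathcal D'(Q)$;
\item[(iii)] $\nu_i\cdot\nabla M\le0$ a.e.\ in $]0,T[\,\times\Omega_i^s$ for all $i$, where $s=\delta^2e^{-2\Lambda T}$;
\item[(iv)] $|\nabla M|\le C\,\partial_\delta M$ a.e.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Let $2\kappa$ bound the operator norms of the $D^2\rho_i$, and set $K=3+8\kappa$. Take a smooth nondecreasing function $\Theta$ with $\Theta(\tau)=K\tau$ near $0$ and $\Theta$ constant on $[s_o,\infty[$. Choose it so small on $[0,\infty[$ that $\psi=\sum_i\Theta(\rho_i)$ maps $\Ob$ into $[0,1]$. By~\eqref{eq:orth}, there is $s_1\in\,]0,s_o]$ such that $\nu_i\cdot\nabla\psi=-K$ on the closure of each $\Omega_i^{s_1}$. Define
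\begin{gather*}
r=\delta e^{-\Lambda t},\qquad
\Phi(t,x,y)=\frac{|x-y|^2}{r^2}-\psi(x)-\psi(y)-1,\qquad p=e^{\Phi/\eps},\qquad q=\frac p\eps,\\
M(t,x)=r+\max_{y\in\Ob}\big\{z(t,y)-p(t,x,y)\big\}.
\end{gather*}
The constant $\Lambda$ is chosen in Step~3, independently of $\delta_o$. We then take $\delta_o\le1$ so small that
\[
\delta_o^2\le s_1,\qquad\delta_o\norm{\nabla\psi}_\infty\le\tfrac12,\qquad\delta_o\log(2R+1)\le1,\qquad
\eps^{-2}e^{-3/(4\eps)}\le e^{-\Lambda T}\ \text{ for }\eps\le\delta_o .
\]
The last condition gives
\begin{equation}\label{eq:near}
p\le q\le r\qquad\text{whenever }|x-y|\le r/2 .
\end{equation}
Taking $y=x$, we find $z\le M\le R+1$. At a maximum point $y$ we have $p\le2R+1$, hence $\Phi\le1$ and
\begin{equation}\label{eq:far}
|x-y|\le2r,\qquad |\nabla_x\Phi|\le5/r,\qquad|\nabla_y\Phi|\le5/r .
\end{equation}
This proves (i). The Lipschitz continuity of $M$ follows from that of $z$ and $p$.

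\emph{Step 2: the boundary.} Let $x,y\in\Ob$ satisfy $|x-y|\le2r$ and $\rho_i(x)\le r^2$. Taylor's formula gives
\[
0\le\rho_i(y)\le r^2+\nu_i(x)\cdot(x-y)+4\kappa r^2 ,
\]
and consequently
\begin{equation}\label{eq:normal}
\nu_i(x)\cdot\nabla_x\Phi=\frac{2\,\nu_i(x)\cdot(x-y)}{r^2}+K\ge K-2-8\kappa=1 .
\end{equation}
At a point of differentiability of $M$, and for any maximum point $y$,
\[
\nabla M=-q\,\nabla_x\Phi,\qquad\partial_\delta M=e^{-\Lambda t}\Big(1+\frac{2q\,|x-y|^2}{r^3}\Big).
\]
Thus (iii) follows from~\eqref{eq:normal}. Moreover $|\nabla M|\le5q/r$. If $|x-y|\ge r/2$, then $e^{\Lambda t}\partial_\delta M\ge q/(2r)$; otherwise $q/r\le1$ by~\eqref{eq:near}. This proves (iv).

Since $\Phi$ is symmetric, \eqref{eq:normal} also holds with $x$ and $y$ exchanged. If a maximum point $y$ belonged to $\Gamma_i$, the derivative of $z-p$ at $y$ in the inward direction $-\nu_i(y)$ would be $q\,\nu_i(y)\cdot\nabla_y\Phi>0$, by the Neumann condition. This is impossible. So every maximum point lies in $\Omega$, and $\nabla z(t,y)=q\,\nabla_y\Phi$. If $|x-y|\ge r/2$, then $|\nabla_y\Phi|\ge1/(2r)$, and Lemma~\ref{lem:grad} gives $p\le2Gr$. Together with~\eqref{eq:near} and~\eqref{eq:far}, this shows that in all cases
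\begin{equation}\label{eq:gap}
|x-y|+|M(t,x)-z(t,y)|\le Cr,\qquad|\nabla z(t,y)|\le5q/r .
\end{equation}

\emph{Step 3: the equation.} For fixed $t$, $M$ is a supremum of functions of $x$ with uniformly bounded Hessians, hence locally semiconvex. It is therefore twice differentiable in $x$ almost everywhere, and its distributional Laplacian is a measure that dominates the pointwise one. So it suffices to check (ii) at a point $(t,x)\in Q$ where $M$ is differentiable, and twice differentiable in $x$.

Let $y\in\Omega$ be a maximum point and $\zeta=y-x$. The function
\[
\phi(t',x')=r(t')+z(t',x'+\zeta)-p(t',x',x'+\zeta)
\]
is defined near $(t,x)$ and touches $M$ from below at that point. Set $\xi=\nabla\psi(x)+\nabla\psi(y)$. With $z$ evaluated at $(t,y)$, we have
\begin{gather*}
\partial_tM=\partial_tz-\Lambda r-2\Lambda q\,\frac{|\zeta|^2}{r^2},\qquad\nabla M=\nabla z+q\,\xi,\\
\eps\Delta M\ge\eps\Delta\phi=\eps\Delta z-q|\xi|^2+\eps q\,\big(\Delta\psi(x)+\Delta\psi(y)\big).
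\end{gather*}
Using the equation for $z$, and then~\eqref{eq:gap},
\begin{align*}
&\partial_tM+a(t,x,M)\cdot\nabla M-b(t,x,M)-\eps\Delta M\\
&\quad\le\big[a(t,x,M)-a(t,y,z)\big]\cdot\nabla z-\big[b(t,x,M)-b(t,y,z)\big]+Cq-\Lambda r-2\Lambda q\,\frac{|\zeta|^2}{r^2}\\
&\quad\le C_*(q+r)-\Lambda r-2\Lambda q\,\frac{|\zeta|^2}{r^2},
\end{align*}
where $C_*$ does not depend on $\Lambda$, $\delta$ or $\eps$. Choose $\Lambda=2C_*$. The last line is then nonpositive if $|\zeta|\ge r/2$. By~\eqref{eq:near}, it is also nonpositive if $|\zeta|<r/2$.
\end{proof}

We write $m^\eps_\delta$ for the symmetric object. It lies below $u^\eps[u_o]$, satisfies $m^\eps_\delta(0,\cdot)\ge u_o-\omega(\delta)$ and the opposite inequalities in (ii) and (iii), and $|\nabla m^\eps_\delta|\le-C\partial_\delta m^\eps_\delta$.

\subsection{Convergence towards a barrier}

\begin{lemma}\label{lem:visc}
For every $c>0$, as $\eps\to0$,
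\begin{equation}\label{eq:key}
\norm{(u^\eps[u_o]-\ul[u_o+c])^+}_{L^1(Q)}+\norm{(\ol[u_o-c]-u^\eps[u_o])^+}_{L^1(Q)}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we consider only the first term. Fix $\delta_1\le\delta_o$ with $\omega(\delta_1)\le c/2$, and let $\eps\le\delta_1/2$. By (i) and (iv),
\[
\int_{\delta_1/2}^{\delta_1}\norm{\nabla M^\eps_\delta}_{L^1(Q)}\,d\delta\le C .
\]
Hence, for a suitable $\delta(\eps)\in[\delta_1/2,\delta_1]$, the functions $v^\eps=M^\eps_{\delta(\eps)}$ satisfy $\norm{\nabla v^\eps}_{L^1(Q)}\le2C/\delta_1$.

Mollify $v^\eps$ in $x$ at a fixed scale $\tau$, on a compact subset of $\Omega$. The result is within $O(\tau)$ of $v^\eps$ in $L^1$, uniformly in $\eps$. It is bounded, has bounded gradient and, by (ii), its time derivative is bounded from above. So it is bounded in $BV$, uniformly in $\eps$. It follows that $(v^\eps)$ is relatively compact in $L^1(Q)$.

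Test (ii) with $\beta'(v^\eps-k)\varphi$, where $\beta$ is a smooth convex nondecreasing approximation of $s\mapsto s^+$. We find that $v^\eps$ satisfies~\eqref{eq:ent} with sign $+$ and datum $u_o+c/2$, up to an error of at most $\eps\norm{\nabla v^\eps}_{L^1}\norm{\nabla\varphi}_\infty$. Thus any limit point $v$ is an entropy subsolution with datum $u_o+c/2$. It inherits (iii) on collars of width $\delta_1^2e^{-2\Lambda T}/4$. So $v$ is a lower barrier for $u_o+c$, and $v\le\ul[u_o+c]$. Since $u^\eps[u_o]\le v^\eps$, the claim follows.
\end{proof}

\subsection{Sup-convolution of the discrete solutions}

\begin{lemma}\label{lem:disc}
In the setting of Theorem~\ref{thm:num}, \eqref{eq:key} holds with $u_h[u_o]$ in place of $u^\eps[u_o]$, as $h\to0$.
\end{lemma}

\begin{proof}
By the CFL condition $H$ is monotone. It also commutes with translations and fixes constants, so the scheme takes values in $I$. Fix $\delta\in\,]0,1/4[$. For $h\le\delta$, set $K=\lfloor\delta N\rfloor$ and
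\[
M^n_j=\max\big\{u^n_{P(j+e)}:\ e\in\mathbb Z^d,\ |e|_\infty\le K\big\},\qquad j\in\mathbb Z^d .
\]
Let $v_h\ge u_h[u_o]$ be the corresponding piecewise constant function on $Q$. If $\delta$ is small, then $v_h(0,\cdot)\le u_o+c/2$.

Let $j\in\mathcal J$ and $l=P(j+e)$ with $|e|_\infty\le K$. Then $|l-j|_\infty\le K$, so $u^n_{P(l+e')}\le M^n_{j+e'}$ for all $e'\in\mathbb Z^d$. By monotonicity, $u^{n+1}_l\le H(M^n)_j$. Taking the maximum over $e$, we obtain for $j\in\mathcal J$ and $k\in I$
\begin{equation}\label{eq:dent}
M^{n+1}_j\le H(M^n)_j,\qquad (M^{n+1}_j-k)^+\le H\big(\max\{M^n,k\}\big)_j-k .
\end{equation}
The second inequality is the usual cell entropy inequality~\cite{CM}. Its numerical flux is $F_i(\max\{\alpha,k\},\max\{\beta,k\})-f_i(k)$, which is consistent with $\sgn^+(u-k)[f_i(u)-f_i(k)]$.

Along a grid line, $M^n$ is the maximum of an $I$-valued sequence over a sliding window of length $2K+1$. Any $K+1$ consecutive windows have an index in common. On such a block, $M^n$ is therefore the maximum of a nonincreasing and a nondecreasing sequence, and its variation is at most $2|I|$. So the variation of $M^n$ along each grid line, ghost cells included, is at most $C/\delta$. By the first inequality in~\eqref{eq:dent},
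\[
h^d\sum_{j\in\mathcal J}(M^{n+1}_j-M^n_j)^+\le C\,\Delta t/\delta .
\]
As $v_h$ is bounded, it is bounded in $BV(Q)$, hence relatively compact in $L^1(Q)$.

Multiply the entropy inequality in~\eqref{eq:dent} by a test function and sum by parts. Any limit point $v$ then satisfies~\eqref{eq:ent} with sign $+$ and datum $u_o+c/2$, for $k\in I$. The levels above $I$ are trivial, and those below $I$ reduce to $k=\min I$.

Finally, if $1\le j_i\le K$, the projected window of $j$ is contained in that of $j+e_i$, whence $M^n_j\le M^n_{j+e_i}$. Thus $v$ is nondecreasing in $x_i$ on $\{x_i<\delta\ell_i/2\}$. The opposite faces are treated in the same way. So $v$ is a lower barrier for $u_o+c$, and we conclude as in Lemma~\ref{lem:visc}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:wp}, of~\eqref{eq:conv} and of Theorem~\ref{thm:num}]
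By~\eqref{eq:key}, $\ol[u_o-c]\le\ul[u_o+c]$ for every $u_o$ and every $c>0$. If $u_o<v_o$, apply this to the datum $u_o+c$, with $2c=\min(v_o-u_o)$. This proves item~2.

Since $\ul[u_o+c]\le\ol[u_o+c]$ and $\ul[u_o-c]\le\ol[u_o-c]$, \eqref{eq:conv} follows from~\eqref{eq:key} and~\eqref{eq:mono}. In the same way, Lemma~\ref{lem:disc} yields Theorem~\ref{thm:num}.

By item~2, the intervals $\big[\iint_Q\ul[u_o+c],\,\iint_Q\ol[u_o+c]\big]$, $c\in\R$, have pairwise disjoint interiors. All but countably many of them reduce to a point, and the corresponding data are regular. If $\norm{v_o-u_o}_\infty\le c$, then
\[
\ul[u_o-c]\le\ul[v_o]\le\ol[v_o]\le\ol[u_o+c].
\]
With~\eqref{eq:mono}, this gives item~4. It also shows that $u_o\mapsto\iint_Q(\ol[u_o]-\ul[u_o])$ is upper semicontinuous. Its zero set is thus a $G_\delta$, which completes item~3.

For a regular datum, $\ul=\ol$ is the strong limit of the viscous approximations, hence an entropy solution. For a general datum, let $c\downarrow0$ in~\eqref{eq:mono} along values for which $u_o\pm c$ are regular. Then $\ul[u_o]$ and $\ol[u_o]$ are entropy solutions with datum $u_o$. By Proposition~\ref{prop:comp} they are solutions to~\eqref{eq:N}, and by definition every solution lies between them.
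\end{proof}

\begin{proof}[Proof of~\eqref{eq:rate}]
Constants may now depend on a bound for $\norm{u_o}_{W^{1,\infty}}$. We compare two different viscosities $0<\eta\le\eps$, and control the resulting error by averaging over the radii of the convolutions.

Let $\sqrt\eps\le\sigma\le\delta_o/2$, with $\sigma$ so small that $\tau:=2\omega(2\sigma)\le1$. For $\delta,\delta'\in[\sigma,2\sigma]$, let $M=M^\eps_\delta$ be built from $u_o$ and $m=m^\eta_{\delta'}$ from $u_o+\tau$. Set $D=M-m$. By Proposition~\ref{prop:M},
\begin{equation}\label{eq:D}
D(0,\cdot)\le0,\qquad D\ge u^\eps[u_o]-u^\eta[u_o+\tau],\qquad\int_\Omega D^+dx\le\frac C{\sigma^2}\int_\Omega\chi D^+dx ,
\end{equation}
where the last inequality comes from (iii) and Lemma~\ref{lem:weight}.

Let $\beta$ be smooth, with $\beta=0$ on $]-\infty,0]$, $\beta'=1$ on $[\vartheta,\infty[$ and $0\le\beta''\le2/\vartheta$. Subtract the inequalities (ii) for $M$ and $m$, and test with $\chi\beta'(D)$:
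\[
\frac d{dt}\int_\Omega\chi\beta(D)\le C\int_\Omega D^++C\int_{\{0<D<\vartheta\}}|\nabla D|-\int_\Omega(\eps\nabla M-\eta\nabla m)\cdot\nabla\big(\chi\beta'(D)\big).
\]
The second term on the right vanishes as $\vartheta\to0$, by bounded convergence. By (iv), $|\nabla M|\le C\partial_\delta D$ and $|\nabla m|\le C\partial_{\delta'}D$, while $\partial_\delta\partial_{\delta'}D=0$. Hence
\begin{align*}
-(\eps\nabla M-\eta\nabla m)\cdot\nabla\big(\chi\beta'(D)\big)
&\le2\eps\chi\beta''(D)\,|\nabla M|\,|\nabla m|+\eps\beta'(D)\big(|\nabla M|+|\nabla m|\big)\\
&\le C\eps\,\chi\,\partial_\delta\partial_{\delta'}\beta(D)+C\eps\,(\partial_\delta+\partial_{\delta'})\beta(D).
\end{align*}

Set $\mu=\sigma\sqrt\eps$, $\gamma(\delta)=\mu^{-1}e^{-(\delta-\sigma)/\mu}$ and $\varrho=e^{-1/\sqrt\eps}$. For a nonnegative Lipschitz function $\phi$, integration by parts gives
\[
\int_\sigma^{2\sigma}\gamma\,\phi'\,d\delta\le\frac1\mu\Big(\int_\sigma^{2\sigma}\gamma\,\phi\,d\delta+\varrho\,\phi(2\sigma)\Big).
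\]
Denote by $\langle\cdot\rangle$ the integral over $[\sigma,2\sigma]^2$ with weight $\gamma(\delta)\gamma(\delta')$. Both $\beta(D)$ and $\partial_{\delta'}\beta(D)$ are nonnegative, and $\beta(D)\le D^+\le C$. Applying the last inequality once or twice,
\[
\big\langle(\partial_\delta+\partial_{\delta'})\beta(D)\big\rangle\le\frac2\mu\big(\langle D^+\rangle+C\varrho\big),\qquad
\big\langle\partial_\delta\partial_{\delta'}\beta(D)\big\rangle\le\frac1{\mu^2}\big(\langle D^+\rangle+C\varrho\big).
\]
Note that $\eps/\mu\le1$ and $\eps/\mu^2=\sigma^{-2}$. Average the differential inequality, integrate in time and let $\vartheta\to0$. By~\eqref{eq:D}, the function $W(t)=\int_\Omega\chi\langle D^+\rangle\,dx$ satisfies
\[
W(t)\le\frac{C_1}{\sigma^2}\int_0^t\big(W(s)+\varrho\big)\,ds,\qquad\text{whence}\qquad
W(t)\le\exp\Big(\frac{C_1T}{\sigma^2}-\frac1{\sqrt\eps}\Big).
\]
Here $C_1$ does not depend on $\eps$, $\eta$ or $\sigma$.

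Choose $\sigma=\sqrt{2C_1T}\,\eps^{1/4}$. This is admissible for small $\eps$ and gives $\tau\le C\eps^{1/4}$. Since $\langle1\rangle\ge1/4$, \eqref{eq:D} yields, for small $\eps$,
\[
\norm{(u^\eps[u_o]-u^\eta[u_o+\tau])^+}_{L^1(Q)}\le C\eps^{-1/2}e^{-1/(2\sqrt\eps)}\le\eps .
\]
Letting $\eta\to0$ and using~\eqref{eq:key}, we get $\|(u^\eps[u_o]-\ul[u_o+2\tau])^+\|_{L^1(Q)}\le\eps$. Symmetrically, $\|(\ul[u_o-2\tau]-u^\eps[u_o])^+\|_{L^1(Q)}\le\eps$.

These bounds hold for $u_o+c$, uniformly for $c$ in bounded sets. With $J(c)=\iint_Q\ul[u_o+c]$, they give
\[
e_\eps(c)\le J(c+C\eps^{1/4})-J(c-C\eps^{1/4})+2\eps .
\]
The function $J$ is nondecreasing and locally bounded. Integration in $c$ proves the first estimate in~\eqref{eq:rate}. The second holds at every point where $J$ is differentiable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
For $\gamma\in\,]0,1]$, choose $\zeta_i\in C^1(\overline Q)$ with $\gamma\le\zeta_i-|\nu_i\cdot\nabla u|\le2\gamma$. By assumption, $\zeta_i\,a(t,x,u)\cdot\nu_i\ge-C\gamma$ on $[0,T]\times\Gamma_i$. Set
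\[
w=u+\gamma e^{Kt}+s\sum_i\zeta_ie^{-\rho_i/s},\qquad\text{so that}\qquad
\nabla w=\nabla u+\sum_i\zeta_ie^{-\rho_i/s}\nu_i+O(s).
\]
By~\eqref{eq:orth}, $\nu_i\cdot\nabla w\ge\gamma-o(1)$ on $\Gamma_i$ as $s\to0$. Hence, for small $s$, $\nu_i\cdot\nabla w>0$ on a collar. Moreover, if $\gamma e^{KT}\le1$,
\[
\partial_tw+a(t,x,w)\cdot\nabla w-b(t,x,w)\ge(K-C)\gamma e^{Kt}-o(1)\qquad\text{as }s\to0,
\]
with $C$ independent of $K$ and $\gamma$. For $K=C+1$ and small $s$, $w$ is thus an upper barrier. Letting $s\to0$ and then $\gamma\to0$, we get $\ol[u_o]\le u$. By symmetry, $u\le\ul[u_o]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\emph{Step 1: the data.} Take a smooth nonincreasing function on $[0,\infty[$, equal to $1$ on $[0,1]$ and to $-1/2$ on $[2,\infty[$. Subtract from it a multiple of a nonnegative bump supported in $]2,3[$. Choose the largest multiple for which the resulting function $\tilde u$ satisfies
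\[
A(y):=\int_0^y(1+\tilde u)\,dx\ge0\qquad\text{for all }y\ge0 .
\]
Then $A(y_*)=0$ for some $y_*\in\,]2,3]$.

Consider the data $z_o=\tilde u+\pi+c$, where $|c|<1/16$ and $\pi$ is smooth, supported in $[0,1[$ and constant near $0$, with $|\pi|\le1/16$ and $\int_0^1\pi=0$. Set
\[
\beta=z_o(0)\in[7/8,9/8],\qquad\alpha=\pi(0)+2c,\qquad A_z(y)=\int_0^y(\beta+z_o)\,dx .
\]
Then $A_z>0$ on $]0,1]$, and $A_z(y)=A(y)+\alpha y$ for $y\ge1$. Also, $z_o(y_0)<0$ implies $z_o<0$ on $[y_0,\infty[$. We claim that, for suitable $T$ and $\ell$, on $E=\,]T-1,T[\,\times\,]0,1[$,
\begin{equation}\label{eq:claim}
\ul[z_o]\ge7/8\quad\text{if }\alpha>0,\qquad\qquad\ol[z_o]\le0\quad\text{if }\alpha<0 .
\end{equation}
The conditions on $c$ are open. So it suffices to prove these bounds for $\ul[z_o+c']$ and $\ol[z_o-c']$, respectively, for every $c'>0$.

\emph{Step 2: the Cauchy problem.} Extend $z_o$ by $\beta$ to $x<0$, and let $Z$ be the entropy solution on the line. By the Lax formula~\cite[\S\,11.4]{Dafermos}, for $t>0$ and a.e.\ $x$ we have $Z(t,x)=z_o(y)=(x-y)/t$, where $y$ minimises
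\[
\mathcal G(t,x,y)=\int_0^yz_o+\frac{(x-y)^2}{2t}.
\]
The minimisers are nondecreasing in $x$. For $x\le\beta t$, the minimum over $y\le0$ is $\beta x-\beta^2t/2$. For $y\ge0$ we have $\int_0^yz_o\ge-C-9y/16$, so that
\[
\mathcal G(t,x,y)\ge-C-\tfrac9{16}\,x-\big(\tfrac9{16}\big)^2\,\tfrac t2 .
\]
We can therefore fix $T>5$, the same for all the data above, such that $Z=\beta$ on $E$. We then fix $\ell$ so large that $Z$ is constant on $[0,T]\times[\ell-1,\infty[$.

A direct computation gives
\[
\mathcal H(t):=\min_{y\ge0}\mathcal G(t,0,y)-\min_{y\le0}\mathcal G(t,0,y)=\min_{y\ge0}\Big\{A_z(y)+\frac{(y-\beta t)^2}{2t}\Big\}.
\]
This function is continuous for $t>0$ and positive for small $t$. If $\mathcal H(t)>0$, all the minimisers at $(t,0)$ are negative. In that case $Z(t,x)=\beta$ for $x\le0$, and $Z=\beta$ in a neighbourhood of $(t,0)$. By the finite speed of propagation, $Z=\beta$ near $(0,0)$ as well.

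\emph{Step 3: the barriers.} If $\alpha>0$, then $A_z>0$ on $]0,\infty[$, so $\mathcal H>0$ on $]0,T]$. Hence $Z$ is constant near each of the two sides of $Q$. It is a lower barrier for $z_o+c'$, which proves the first bound in~\eqref{eq:claim}.

If $\alpha<0$, then $\mathcal H(y_*/\beta)\le A_z(y_*)<0$, so $\mathcal H$ has a first zero $t_0<4$. At $(t_0,0)$ there is a minimiser $y_0>0$, and $z_o(y_0)=-y_0/t_0<0$. Consequently $Z(t_0,\cdot)\le0$ on $]0,\infty[$. For small $\delta>0$, define
\[
w(t,x)=\essinf_{|y-x|<\delta}Z(t,y)\quad\text{if }t<t_0,\qquad\qquad w(t,x)=0\quad\text{if }t\ge t_0 .
\]
For $t<t_0$, $w$ is the infimum of countably many translates of $Z$, because $Z(t,\cdot)$ has one-sided limits. The minimum of two entropy supersolutions of a conservation law with flux $f(u)$ is again a supersolution~\cite[Lemma~2.2]{Silvestre}. So $w$ is a supersolution for $t<t_0$, with datum $z_o-c'/2$ if $\delta$ is small. At time $t_0$ it jumps upwards on $\Omega$, since $w\le Z$ and $Z(t_0,\cdot)\le0$ there. It is therefore a supersolution in $Q$.

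For $t<t_0$ and $0<x<\delta$ we have $w(t,x)=\min\{\beta,\essinf_{]0,x+\delta[}Z(t,\cdot)\}$, which is nonincreasing in $x$. Near $x=\ell$, $w$ does not depend on $x$. Thus $w$ is an upper barrier for $z_o-c'$ that vanishes on $E$, and~\eqref{eq:claim} is proved.

Taking $\pi=0$ and letting $c\to0^\pm$ in~\eqref{eq:claim}, we get from~\eqref{eq:mono} that $\ol[\tilde u]\ge7/8$ and $\ul[\tilde u]\le0$ on $E$. This is item~1.

\emph{Step 4: lack of convergence.} For fixed $\eps$, the functional $\mathcal E_\eps(u_o)=\iint_Eu^\eps[u_o]$ is continuous for the $L^1$ norm on uniformly bounded sets of data. Indeed, the difference $Y$ of two solutions satisfies $\partial_tY+\partial_x(\bar aY)=\eps\partial_{xx}^2Y$, with $\bar a$ bounded and $\partial_xY=0$ at the endpoints. The trace inequality then gives $\frac d{dt}\norm Y_{L^2}^2\le C_\eps\norm Y_{L^2}^2$.

Let $\theta$ be smooth, supported in $[0,1[$ and equal to $1$ near $0$, with $|\theta|\le1$ and $\int_0^1\theta=0$. Given $\alpha_*\in\,]0,1/32]$, set $\alpha_0=0$, $\alpha_j=(-1/2)^j\alpha_*$ for $j\ge1$, and
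\[
\pi_j(x)=\sum_{i=1}^j(\alpha_i-\alpha_{i-1})\,\theta(x/\eta_i).
\]
The numbers $\eta_i\in\,]0,1]$ are chosen inductively, starting from $\eta_1=1$. We have $|\pi_j|\le2\alpha_*$ and $\pi_j(0)=\alpha_j$.

Once $\pi_j$ is fixed, \eqref{eq:claim} and~\eqref{eq:conv} provide $\eps_j<1/j$ such that $\mathcal E_{\eps_j}(\tilde u+\pi_j)$ is larger than $3/4$ for even $j$ and smaller than $1/8$ for odd $j$. Choose $\tau_j\in\,]0,1]$ so that perturbations of this datum of size at most $1$ in $L^\infty$ and $\tau_j$ in $L^1$ change $\mathcal E_{\eps_j}$ by less than $1/8$. Then set $\eta_{j+1}=2^{-j-1}\min_{i\le j}\tau_i$.

The $\pi_j$ converge uniformly to a continuous function $\pi_\infty$, with $|\pi_\infty|\le2\alpha_*$ and $\norm{\pi_\infty-\pi_j}_{L^1}\le\tau_j$. For $u_o=\tilde u+\pi_\infty$ we obtain $\mathcal E_{\eps_j}(u_o)>5/8$ for even $j$ and $\mathcal E_{\eps_j}(u_o)<1/4$ for odd $j$. Since the $u^\eps[u_o]$ are uniformly bounded, they have no limit in $\mathcal D'(Q)$.

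For a scheme the argument is the same, with Theorem~\ref{thm:num} in place of~\eqref{eq:conv}, because $u_h[u_o]$ depends continuously on the cell averages of $u_o$.
\end{proof}

\end{document}
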